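\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\newcommand{\Kh}{\mathcal K_h}
\newcommand{\Th}{\mathcal T_h}
\newcommand{\V}{\mathbf V}
\newcommand{\W}{\mathbf W}
\newcommand{\vv}{\mathbf v}
\newcommand{\uu}{\mathbf u}
\newcommand{\ww}{\mathbf w}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title[Inf-sup stability of linear and bilinear Stokes elements]{Linear Lagrange elements with exact incompressibility and the stability of the $Q^1$--$P^0$ element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
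We characterize the crossed-triangle meshes on which the Scott--Vogelius element of degree one is inf-sup stable. The same characterization applies to the bilinear velocity, constant pressure ($Q^1$--$P^0$) element on quadrilaterals. For shape regular, locally quasi-uniform meshes satisfying an angle condition, there are exactly two obstructions: an interior edge joining two boundary vertices, and arbitrarily large patches of four-valent vertices on which an explicit ratio of areas tends to one. In particular, both elements are uniformly stable on unstructured meshes, with no macroelement structure and no stabilization. We also compute the dimension of the associated $C^1$ piecewise quadratics.
\end{abstract}

\maketitle

\section{Introduction}

The elements of Scott and Vogelius \cite{SV} pair continuous piecewise polynomial velocities of degree $k$ with their own divergences, so that the computed flow is exactly incompressible. For $k\ge4$ they are inf-sup stable on shape regular planar meshes without nearly singular vertices \cite{SV,GS1}, and stability for $k\ge 4$ was recently proved on three-dimensional Freudenthal meshes \cite{DMYZ,LL}. For lower degrees the answer depends on the mesh in a nonlocal way. Guzm\'an and Scott \cite{GS2} gave sufficient conditions for $k=3$, and particular meshes were analyzed for $k\le3$ in \cite{AQ,Qin,QZ,Zh}. Here we give a necessary and sufficient condition in the lowest degree, $k=1$.

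In this degree the constraints use up almost all velocity unknowns unless the mesh has many singular vertices. The classical remedy, due to Nagtegaal, Parks and Rice \cite{NPR}, is to start from a quadrilateral mesh and draw both diagonals of every cell. The resulting pair is stable exactly when the $Q^1$--$P^0$ pair on the quadrilaterals is stable. The latter is one of the most widely used elements for incompressible materials, and it is also the standard example of an unstable one. On square grids it has a checkerboard pressure, and after removing that pressure its inf-sup constant is still of order $h$ \cite{SGLG,JP,BN}. It has long been observed that distorting the mesh can remove the checkerboard; see \cite{SGLG,BBF}. To our knowledge, however, uniform stability has been proved only for meshes built from special local patterns \cite{St,LR,QZ,Zh}.

Our criterion uses a number $D_K\in[0,\infty]$ attached to each cell $K$, which we call its \emph{defect}. It is infinite if $K$ has a vertex on the boundary or a vertex of valence other than four. Otherwise it is the absolute value of the logarithm of a ratio of products of triangle areas. The main result, Theorem \ref{main}, says that stability holds if and only if no interior edge joins two boundary vertices and, for some $\varepsilon>0$, every vertex is a bounded number of edges away from a cell with $D_K\ge\varepsilon$. Thus the instability of the $Q^1$--$P^0$ element is essentially a property of structured grids. It disappears as soon as irregular vertices are spread through the mesh, whatever their valences and however they are arranged (Corollary \ref{cor:unstructured}). It can also be removed by slightly moving a sparse set of vertices (Corollary \ref{cor:perturb}).

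Following \cite{GS2}, we follow a pressure from vertex to vertex and multiply ratios along the way. The difficulty is that a vertex of valence five or more does not determine how a spurious pressure continues, and that a small patch containing irregular vertices need not be stable by itself. We therefore pass to infinite limit meshes, as in the method of limit operators \cite{RRS}. A count with Euler's formula, in the spirit of Cauchy's rigidity theorem, shows that a spurious pressure on such a mesh forces arbitrarily large patches with zero defect. For the converse we view the pressure jumps as an equilibrium stress and form Maxwell's reciprocal figure (see \cite{Wh}). We show that this figure is a quasiconformal image of the mesh, which prevents the checkerboard from growing exponentially and allows us to cut it off.

The results are two-dimensional, and they use the mesh assumptions (A1)--(A3) below, although sufficiency holds under less. The inf-sup constant is obtained by compactness and is not explicit.

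Section \ref{sec:prelim} contains notation and reduces stability to an inequality for pressure jumps. Section \ref{sec:defect} defines the defect and states the main theorem, and Section \ref{sec:examples} gives examples. Sufficiency is proved in Section \ref{sec:suff} and necessity in Section \ref{sec:nec}. Section \ref{sec:conseq} draws consequences and compares them with earlier work. Section \ref{sec:strang} concerns $C^1$ piecewise quadratics.

\section{Preliminaries}\label{sec:prelim}

Let $\Omega$ be a simply connected Lipschitz polygon. A \emph{side} of $\Omega$ is a maximal closed segment in $\partial\Omega$. Let $\Kh$ be a conforming partition of $\Omega$ into strictly convex quadrilaterals $K$, called cells, with diameters $h_K$ and $h=\max h_K$. Drawing both diagonals of every cell gives a triangulation $\Th$.

The words vertex, edge, neighbor and valence refer to $\Kh$, and $\dist(z,y)$ is the least number of edges in a path from $z$ to $y$. We let $h_z$ be the largest diameter of a cell containing the vertex $z$. An edge is \emph{interior} if it is not contained in $\partial\Omega$. A \emph{chord} is an interior edge with both endpoints on $\partial\Omega$. Every cycle of edges encloses a union of quadrilaterals and so has even length. We may therefore color the vertices black and white so that neighbors have different colors.

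The Scott--Vogelius spaces of degree one are
\begin{align*}
\V_h&=\{\vv\in[C_0(\Omega)]^2:\ \vv|_T\in[P^1(T)]^2\ \ \forall T\in\Th\},\\
Q_h&=\{q\in L^2_0(\Omega):\ q|_T\in P^0(T)\ \ \forall T\in\Th,\quad q_1-q_2+q_3-q_4=0\text{ in each cell}\},
\end{align*}
where $q_1,\dots,q_4$ are the values on the four triangles of the cell in cyclic order. The crossing points of the diagonals are the singular vertices of $\Th$, and $\dive\V_h\subset Q_h$ \cite{SV}. Let $\W_h\subset[H^1_0(\Omega)]^2$ be the isoparametric bilinear velocities on $\Kh$, and let $P_h\subset L^2_0(\Omega)$ be the functions that are constant on each cell. Writing $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product, we set
\[
\beta_h=\inf_{p\in P_h}\sup_{\vv\in\W_h}\frac{(p,\dive\vv)}{\|p\|\,\|\nabla\vv\|},\qquad
\beta_h^\times=\inf_{q\in Q_h}\sup_{\vv\in\V_h}\frac{(q,\dive\vv)}{\|q\|\,\|\nabla\vv\|}.
\]

\subsection{Assumptions on the mesh}
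Fix $\gamma\in(0,1)$. The assumptions are as follows.
\begin{enumerate}[label=(A\arabic*)]
\item All angles of the triangles of $\Th$ are at least $\gamma$.
\item $\gamma h_K\le h_{K'}$ whenever $K$ and $K'$ have vertices $z,z'$ with $\dist(z,z')\le L$.
\item If $z$ is an endpoint of an interior edge $e$, then the angles $\phi_1,\phi_2$ at $z$ of the two triangles of $\Th$ sharing $e$ satisfy $\phi_1+\phi_2\le\pi-\gamma$.
\end{enumerate}
Assumption (A1) is shape regularity, and it bounds the valences. A quasi-uniform family satisfies (A2) for every $L$, but (A2) also allows slow grading. Assumption (A3) says that the quantity $M_e^z=\cot\phi_1+\cot\phi_2$ of \cite{GS2} is uniformly positive. It holds, for instance, if the angles between the sides and the diagonals of each cell are uniformly acute. Unless stated otherwise, the positive constants $c$ and $C$ depend only on $\gamma$ and $\Omega$.

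\subsection{Notation for pressure jumps}
Let $p$ be constant on each cell. For an interior edge oriented from $z$ to $y$, let $\omega(z,y)$ be the value of $p$ on the left minus its value on the right. Then $\omega(y,z)=-\omega(z,y)$, and we write $|\omega_e|$ for the size of the jump across $e$. At an interior vertex $z$ the sum of $\omega(z,y)$ over the neighbors $y$ is zero. We put
\[
\F(z)=\sum_y\omega(z,y)(y-z).
\]
Fields in $\V_h$ and in $\W_h$ are linear on each edge. For both spaces the divergence theorem therefore gives
\begin{equation}\label{eq:b}
(p,\dive\vv)=-\frac12\sum_{z\text{ interior}}\vv(z)\cdot\F(z)^\perp,
\end{equation}
where $\perp$ is the counterclockwise rotation by a right angle.

\begin{definition}
A \emph{mode} of a finite or infinite mesh is an antisymmetric function $\omega$ on its oriented interior edges such that
\begin{equation}\label{eq:mode}
\sum_y\omega(z,y)=0,\qquad\sum_y\omega(z,y)(y-z)=0
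\end{equation}
at every interior vertex $z$.
\end{definition}

On a simply connected domain, the first equation says that $\omega$ is the jump of a cellwise constant $p$. The second says that $(p,\dive\vv)=0$ for all compactly supported discrete velocities.

\subsection{Preliminary stability results}
Both lemmas of this subsection are standard. For $p\in P_h$ let $|p|_*=\sup_{\vv\in\V_h}(p,\dive\vv)/\|\nabla\vv\|$.

\begin{lemma}\label{lem:equiv}
Under {\rm(A1)}, the numbers $\beta_h$, $\beta_h^\times$ and $\inf_{p\in P_h}|p|_*/\|p\|$ are comparable.
\end{lemma}

\begin{proof}
Put $|\vv|^2=\sum|\vv(y)-\vv(z)|^2$, summed over the edges. On $\W_h$ this is comparable to $\|\nabla\vv\|^2$. On $\V_h$ we have $|\vv|\le C\|\nabla\vv\|$, and the reverse inequality holds if the value at each crossing point is the average of the four vertex values. By \eqref{eq:b}, the first and third numbers are comparable. Since $P_h\subset Q_h$, we also get $\beta_h^\times\le C\beta_h$.

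Now suppose that $\beta_h>0$ and let $q\in Q_h$. There is $\vv\in\V_h$ with $\|\nabla\vv\|\le C\beta_h^{-1}\|q\|$ such that $q-\dive\vv$ has mean zero on every cell. On a cell $K$, the functions of $Q_h$ with mean zero form a space of dimension two. If $\lambda_K$ is the hat function of the crossing point, then $\mathbf a\mapsto\dive(\mathbf a\lambda_K)$ maps $\mathbb R^2$ into that space, and $\|\nabla(\mathbf a\lambda_K)\|\le C\|\dive(\mathbf a\lambda_K)\|$. So this map is onto. Correcting $\vv$ cell by cell, we obtain $\vv'\in\V_h$ with $\dive\vv'=q$ and $\|\nabla\vv'\|\le C(1+\beta_h^{-1})\|q\|$. As $\beta_h\le\sqrt2$, this gives $\beta_h^\times\ge c\beta_h$.
\end{proof}

The second lemma is Verf\"urth's argument \cite{Ve}.

\begin{lemma}\label{lem:verf}
Assume {\rm(A1)}. If
\begin{equation}\label{eq:jump}
\sum_{e\text{ interior}}|e|^2|\omega_e|^2\le C_0^2\sum_{z\text{ interior}}|\F(z)|^2\qquad\forall p\in P_h,
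\end{equation}
then $\beta_h\ge c/(1+C_0)$.
\end{lemma}

\begin{proof}
Choose $\uu\in[H^1_0(\Omega)]^2$ with $\dive\uu=p$ and $\|\nabla\uu\|\le C\|p\|$, and let $\uu_h\in\V_h$ be its Scott--Zhang interpolant. Integrating $(p,\dive(\uu-\uu_h))$ by parts on each cell yields
\[
\|p\|\le C|p|_*+C\Big(\sum_e|e|^2|\omega_e|^2\Big)^{1/2}.
\]
Taking $\vv(z)=-\F(z)^\perp$ in \eqref{eq:b} shows that $\sum_z|\F(z)|^2\le C|p|_*^2$. Now use \eqref{eq:jump} and Lemma \ref{lem:equiv}.
\end{proof}

\section{The defect of a cell}\label{sec:defect}

\subsection{The neighbors of an interior vertex}
The proof of sufficiency uses (A3) only through the following three properties. The first is a general position condition, and the other two are combinatorial.
\begin{enumerate}[label=(B\arabic*)]
\item Any three neighbors of an interior vertex $z$ span a triangle of area at least $\gamma_1h_z^2$, where $\gamma_1>0$ is fixed.
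\item Every cycle of four edges bounds a cell.
\item No interior vertex has two neighbors on the same side of $\Omega$.
\end{enumerate}

\begin{lemma}\label{lem:convex}
Assume {\rm(A1)} and {\rm(A3)}. The neighbors of an interior vertex, in cyclic order, are the vertices of a strictly convex polygon. Moreover, {\rm(B1)--(B3)} hold with $\gamma_1$ depending only on $\gamma$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_N$ be the neighbors of $z$. The segments $y_iy_{i+1}$ are diagonals of the cells at $z$, and they bound a polygon that is star-shaped about $z$. Its angle at $y_i$ is the sum in (A3) for the edge $zy_i$ and the endpoint $y_i$. So the polygon is convex, its angles lie in $[2\gamma,\pi-\gamma]$, and its sides are comparable to $h_z$. Up to similarity such polygons form a compact family, and none has three collinear vertices. This gives (B1).

The open segment between two neighbors of $z$ is either a diagonal of a cell or lies in the interior of the polygon. In both cases it is contained in $\Omega$, which gives (B3).

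Suppose that a cycle of four edges has a vertex strictly inside it, say a black one. By (A3), consecutive diagonals at such a vertex form angles less than $\pi$. Each black vertex inside the cycle therefore lies in the interior of the convex hull of the black vertices on or inside the cycle. This hull has at least three extreme points, and they must lie on the cycle. But the cycle has only two black vertices. Hence there is no vertex inside. There is no edge inside either, since it would join two vertices of the same color. This proves (B2).
\end{proof}

\subsection{Vertices of valence four}
Assume (B1), and let $z$ be an interior vertex of valence four. For a neighbor $y$ of $z$, let $a(z,y)$ be the area of the triangle spanned by the \emph{other three} neighbors of $z$. By Cramer's rule, the solutions of \eqref{eq:mode} at $z$ form a line, and on it
\begin{equation}\label{eq:cramer}
|\omega(z,y)|=\kappa_z\,a(z,y)
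\end{equation}
with $\kappa_z\ge0$ independent of $y$. If the four neighbors are in convex position, the signs of $\omega(z,y)$ alternate around $z$.

\begin{definition}\label{def:defect}
Let $K$ have vertices $z_1,\dots,z_4$ in cyclic order, and put $z_5=z_1$. If they are all interior and of valence four, the \emph{defect} of $K$ is
\begin{equation}\label{eq:defect}
D_K=\bigg|\log\prod_{i=1}^4\frac{a(z_i,z_{i+1})}{a(z_{i+1},z_i)}\bigg|.
\end{equation}
Otherwise we set $D_K=\infty$.
\end{definition}

\begin{lemma}\label{lem:holonomy}
Assume {\rm(B1)}. If $D_K<\infty$ and some mode is nonzero on the four edges of $K$, then $D_K=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:cramer}, the $i$th factor in \eqref{eq:defect} equals $\kappa_{z_{i+1}}/\kappa_{z_i}$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $\{\Kh\}$ be a sequence of meshes with $h\to0$ that satisfies {\rm(A1)--(A3)}, where $L=L_h\to\infty$. Then the following are equivalent:
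\begin{enumerate}[label={\rm(\alph*)}]
\item $\liminf_{h\to0}\beta_h>0$;
\item $\liminf_{h\to0}\beta_h^\times>0$;
\item there are $R<\infty$ and $\varepsilon>0$ such that, for all sufficiently small $h$, the mesh $\Kh$ has no chord and
\begin{equation}\label{eq:crit}
\text{every vertex is within $R$ edges of a vertex of a cell $K$ with }D_K\ge\varepsilon.
\end{equation}
\end{enumerate}
\end{theorem}

Lemma \ref{lem:equiv} shows that (a) and (b) are equivalent. That (c) implies (a) follows from Lemma \ref{lem:convex} and Theorem \ref{thm:suff}. The converse is proved in Section \ref{sec:nec}.

\section{Meshes on which the defect can be computed}\label{sec:examples}

In these examples we consider cells that do not touch the boundary.

\subsection{Rectangles and smooth grids}
On a tensor product grid of rectangles $K_{ij}$, the jumps of $p=(-1)^{i+j}/|K_{ij}|$ form a mode. So all defects vanish. The defect is affinely invariant and depends continuously on the vertices. It therefore tends to zero on images of a uniform grid under a fixed smooth diffeomorphism. For the same reason it tends to zero inside each coarse cell when a fixed mesh is repeatedly bisected. Condition \eqref{eq:crit} fails in all these cases.

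\subsection{A distorted mesh that is unstable}
Take the vertices $h(i,\,j+\delta(-1)^{i+j})$ with $0<\delta<1/2$. The cells are trapezoids, but the neighbors of each vertex form a square. All the areas $a(z,y)$ are equal, so $D_K=0$. Thus distortion alone does not give stability.

\subsection{A distorted mesh that is stable}
Consider the trapezoidal meshes of the unit square introduced by Arnold, Boffi and Falk \cite{ABF}. Here $1/h$ is an even integer, $0<\delta<1$, and the vertices are
\[
z_{ij}=h(i,j)\quad(j\text{ even}),\qquad z_{ij}=h(i,\,j+\delta(-1)^i)\quad(j\text{ odd}).
\]
There is no chord. The neighbors of each interior vertex form a convex kite, and (A1)--(A3) hold. For either parity of $j$ we find
\[
a(z_{ij},z_{i\pm1,j})=h^2,\qquad a(z_{ij},z_{i,j\pm1})=h^2\big(1\mp\delta(-1)^i\big).
\]
Hence $D_K=2\log\frac{1+\delta}{1-\delta}$. By Theorem \ref{main}, both elements are uniformly stable on these meshes for every fixed $\delta$ and all small $h$.

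\section{Inf-sup stability}\label{sec:suff}

\subsection{Limit meshes}
Consider a sequence of meshes $\mathcal K_n$ satisfying (A1) and (A2), with $h\to0$ and $L\to\infty$. Choose a vertex $z_n$ of each. Translate $z_n$ to the origin and divide all lengths by $h_{z_n}$.

The valences are bounded. So, for each $k$, the cells having a vertex within $k$ edges of the origin form one of finitely many combinatorial configurations. By (A1) and (A2), for large $n$ these cells are uniformly nondegenerate and their diameters lie in $[\gamma,1/\gamma]$. After passing to a diagonal subsequence, each configuration is eventually constant and its vertices converge.

We may also assume that the rescaled domains converge. Since $\Omega$ is a fixed Lipschitz polygon, the limit $\Omega_\infty$ is the plane, a half-plane, or an infinite sector whose opening is one of the angles of $\Omega$. Its sides are the boundary line or the two boundary rays. The limiting cells cover $\Omega_\infty$, because a path of bounded length starting at the origin meets a bounded number of cells.

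We call the result a \emph{limit mesh}. Its cells have diameters in $[\gamma,1/\gamma]$, so at most $Ck^2$ vertices lie within $k\ge1$ edges of any given vertex. The limit mesh inherits (A1). It also inherits (A3), (B1)--(B3) and the absence of chords whenever the meshes $\mathcal K_n$ have these properties. If (B1) holds, the defects converge.

\subsection{The support of a mode}
No growth condition is imposed on the mode in the next result.

\begin{proposition}\label{prop:support}
Suppose that a limit mesh satisfies {\rm(B1)--(B3)}, has no chord, and carries a nonzero mode $\omega$. Then for every $R$ there is a vertex $z$ such that $D_K=0$ for all cells $K$ having a vertex within $R$ edges of $z$.
\end{proposition}

\begin{proof}
Call an edge \emph{active} if $\omega\ne0$ on it, and call an interior vertex active if it lies on an active edge. Active vertices exist because there is no chord. Let $d(z)$ be the number of active edges at an active vertex $z$. The equations \eqref{eq:mode} express an affine dependence among the neighbors of $z$, so (B1) gives
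\[
d(z)\ge4 .
\]
Let $H$ be a connected component of the graph formed by the active vertices and the active edges between them. An active edge at a vertex of $H$ leads either to $H$ or to $\partial\Omega_\infty$.

\smallskip
\emph{Step 1: Euler's formula.} Let $S$ be a finite set of vertices of $H$ that induces a connected subgraph $G$ of $H$, and let $E$ be the number of edges of $G$. Let $m$ be the number of active edges from $S$ to $\partial\Omega_\infty$, and $b$ the number from $S$ to $H\setminus S$. Thus
\[
\sum_{z\in S}d(z)=2E+m+b.
\]
Let $P$ be the length of the boundary walk of the unbounded face of the plane graph $G$, with $P=0$ if $G$ is a single vertex. The boundary walk of a bounded face $f$ has even length $\ell(f)\ge4$. Put $X=\sum_f(\ell(f)-4)$, summed over the bounded faces. There are $E-|S|+1$ of them, so $2E=P+X+4(E-|S|+1)$. Eliminating $E$, we get
\begin{equation}\label{eq:euler}
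\sum_{z\in S}(d(z)-4)+X+P+4=m+b .
\end{equation}

\emph{Step 2: the edges that reach the boundary.} We claim that there is $\ell_0\ge0$ with
\begin{equation}\label{eq:bdry}
P\ge m-2+\ell_0,\qquad m\le C(\ell_0+1).
\end{equation}
If $m\le1$, take $\ell_0=P$. Otherwise, note that $\partial\Omega_\infty$ lies in the unbounded face of $G$, and so do the interiors of the $m$ edges. Number these edges $e_1,\dots,e_m$ in the order in which they reach $\partial\Omega_\infty$, ordering edges with a common boundary endpoint by angle. By planarity, they leave the boundary walk of the unbounded face in the same cyclic order. They cut this walk into pieces of lengths $\ell_1,\dots,\ell_{m-1},\ell_0$, where the $j$th piece lies between $e_j$ and $e_{j+1}$ and the last lies between $e_m$ and $e_1$.

If $\ell_j=0$ for some $j\ge1$, then $e_j$ and $e_{j+1}$ start at the same vertex. By (B3) they do not end on a common side. This can happen for at most one $j$, which proves the first inequality in \eqref{eq:bdry}.

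The $m$ edges have at least $m/C$ distinct boundary endpoints. Hence the boundary endpoints of $e_1$ and $e_m$ are at least $cm-C$ apart along $\partial\Omega_\infty$. On the boundary of a fixed sector or half-plane, arc length is comparable to Euclidean distance. These two endpoints are also joined by a walk of $\ell_0+2$ edges. This proves the second inequality.

\smallskip
\emph{Step 3: most vertices are regular.} Combining \eqref{eq:euler} and \eqref{eq:bdry} gives
\begin{equation}\label{eq:iso}
\sum_{z\in S}(d(z)-4)+X+\ell_0+2\le b .
\end{equation}
In particular $b>0$ for every $S$, so $H$ is infinite. Moreover $m\le Cb$ by \eqref{eq:bdry} and \eqref{eq:iso}, and then $P\le Cb$ by \eqref{eq:euler}.

Call $z\in S$ \emph{good} if $d(z)=4$, its four active edges belong to $G$, and every face of $G$ at $z$ is bounded and has length four. Call the other vertices of $S$ \emph{bad}. Since $\ell\le3(\ell-4)$ for $\ell\ge6$, the number of bad vertices is at most
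\begin{equation}\label{eq:bad}
\sum_{z\in S}(d(z)-4)+m+b+P+3X\le Cb .
\end{equation}
By (B2), the four faces at a good vertex are cells. So a good vertex has valence four in the mesh, all its edges are active, and all its neighbors are in $S$.

\smallskip
\emph{Step 4: choice of $S$.} Let $S_k$ be the ball of radius $k$ about a fixed vertex in the graph $H$, and let $b_k$ be the corresponding value of $b$. Then $b_k\le C(|S_{k+1}|-|S_k|)$ and $|S_k|\le Ck^2$. If $b_k/|S_k|$ were bounded away from zero, $|S_k|$ would grow exponentially. Hence $\liminf b_k/|S_k|=0$.

Each bad vertex is within $R+2$ edges of at most $C(R+2)^2$ vertices of the mesh. By \eqref{eq:bad}, for a suitable $k$ some $z\in S_k$ has no bad vertex within $R+2$ edges. Since the neighbors of good vertices are in $S_k$, induction on the distance shows that all vertices within $R+2$ edges of $z$ are good. Lemma \ref{lem:holonomy} now applies to every cell with a vertex within $R$ edges of $z$.
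\end{proof}

\subsection{The stability theorem}

\begin{theorem}\label{thm:suff}
Given $\Omega$, $\gamma$, $\gamma_1$, $R$ and $\varepsilon$, there are positive constants $\beta$, $h_0$ and $L_0$ with the following property. If a mesh with $h\le h_0$ satisfies {\rm(A1)}, {\rm(A2)} with $L=L_0$, {\rm(B1)--(B3)} and \eqref{eq:crit}, and has no chord, then $\beta_h\ge\beta$ and $\beta_h^\times\ge\beta$.
\end{theorem}

\begin{proof}
Suppose not. By Lemmas \ref{lem:equiv} and \ref{lem:verf}, there are such meshes $\mathcal K_n$ with $h\to0$ and $L\to\infty$, nonzero pressures $p_n$, and positive numbers $\eta_n\to0$ for which
\[
\sum_z|\F(z)|^2\le\eta_n^2\sum_e|e|^2|\omega_e|^2 .
\]
For each vertex $z$, let $A(z)$ be the sum of $|e|^2|\omega_e|^2$ over the interior edges at $z$. Let $B(z)=\eta_n^{-2}|\F(z)|^2$ if $z$ is interior, and $B(z)=0$ otherwise. Then $\sum B\le\sum A$.

Because the valences are bounded, there is $\theta\in(0,1)$, depending only on $\gamma$, with $\sum_y\theta^{\dist(z,y)}\le2$ for every $z$. Consequently
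\[
\sum_z\sum_y\theta^{\dist(z,y)}\big(A(y)+B(y)\big)\le4\sum_zA(z).
\]
So there is a vertex $z_n$ with $A(z_n)>0$ and
\begin{equation}\label{eq:select}
\sum_y\theta^{\dist(z_n,y)}\big(A(y)+B(y)\big)\le4A(z_n).
\end{equation}

Form a limit mesh about the vertices $z_n$. Both $A$ and $B$ scale like the square of a length, so \eqref{eq:select} is unchanged by the rescaling. Multiply $p_n$ by a constant so that $A(z_n)=1$ on the rescaled mesh. By \eqref{eq:select}, the jumps are bounded on each fixed edge, and $\F\to0$ at each fixed interior vertex. A subsequence of the jumps therefore converges to a mode of the limit mesh. This mode is nonzero because $A(z_n)=1$.

Proposition \ref{prop:support} gives a vertex of the limit mesh such that all cells with a vertex within $R$ edges of it have zero defect. For large $n$, the corresponding cells of $\mathcal K_n$ have defect less than $\varepsilon$. This contradicts \eqref{eq:crit}.
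\end{proof}

\section{Necessity of the condition}\label{sec:nec}

A chord divides $\Omega$ into two parts. A nonzero $p\in P_h$ that is constant on each part has $\F=0$ at all interior vertices, so $\beta_h=0$ by \eqref{eq:b}.

It remains to treat the case in which, for every $R$ and $\varepsilon$, condition \eqref{eq:crit} fails for arbitrarily small $h$. Then there is a subsequence $\mathcal K_n$ with vertices $z_n$ such that $D_K<1/n$ for all cells having a vertex within $n$ edges of $z_n$. We will show that $\beta_h\to0$ along a further subsequence. Throughout this section we work on a limit mesh about the $z_n$. It covers the plane, all its vertices have valence four, it satisfies (A1) and (A3), and all its defects vanish. Constants may now depend on this limit mesh.

\subsection{The checkerboard}
Give each cell the metric of a unit square. The plane becomes a complete, flat, simply connected surface, so the mesh is combinatorially the grid $\Z^2$. Identify $\mathbb R^2$ with $\C$. We obtain an orientation preserving homeomorphism $\Phi:\C\to\C$ that maps the unit squares of the grid onto the cells. We take $\Phi$ affine on the two triangles obtained by cutting each square along one diagonal. By (A1), $\Phi$ is quasiconformal, and its derivative and the inverse of its derivative are bounded. We call edges horizontal or vertical according to their preimages.

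Since all defects vanish and the plane is simply connected, there are numbers $\kappa_z>0$ with $\kappa_za(z,y)=\kappa_ya(y,z)$ on every edge $zy$. Let $s_{zy}=s_{yz}$ be this common value on horizontal edges and its negative on vertical edges. By Lemma \ref{lem:convex} and Cramer's rule,
\begin{equation}\label{eq:stress}
\sum_ys_{zy}=0,\qquad\sum_ys_{zy}(y-z)=0
\end{equation}
at every vertex. The four numbers $|s_{zy}|$ at a vertex are uniformly comparable. Put $\omega(z,y)=s_{zy}$ if $z$ is black and $\omega(z,y)=-s_{zy}$ if $z$ is white. This is a mode. Let $p^0$ be a cellwise constant function with these jumps.

If $p^0$ grew exponentially, cutting it off would produce errors as large as $p^0$ itself. We show that this does not happen.

\subsection{Growth of the checkerboard}
We use the following facts about planar quasiconformal maps; see \cite{AIM}.
\begin{itemize}
\item The quasiconformal homeomorphisms of $\C$ that fix $0$ and $1$ and have a given bound on their dilatation form a compact family.
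\item A quasiconformal homeomorphism of $\C$ is quasisymmetric, and both it and its inverse grow at most polynomially.
\item (Sto\"ilow factorization.) A nonconstant quasiregular map $\C\to\C$ has the form $g\circ\varphi$, where $g$ is entire and $\varphi$ is a quasiconformal homeomorphism of $\C$.
\end{itemize}
The next lemma is a well known consequence of the first fact.

\begin{lemma}\label{lem:rot}
Let $\varphi$ be a quasiconformal homeomorphism of $\C$, and let $\tau\ne0$. A continuous argument of $\varphi(x+\tau)-\varphi(x)$ is $O(\log(2+|x|))$.
\end{lemma}

\begin{proof}
Since $\varphi$ preserves orientation, $(\varphi(y)-\varphi(x))/(y-x)$ has a continuous argument $\alpha(x,y)$ on $\{x\ne y\}$. Normalize $\varphi$ by similarities and use compactness. This gives $|\alpha(x,y)-\alpha(x',y')|\le C$ whenever $|x-x'|$ and $|y-y'|$ are at most $|x-y|/4$. One passes from $(x,x+\tau)$ to $(0,\tau)$ in $O(\log(2+|x|))$ such steps: increase the separation geometrically until it exceeds $|x|$, translate, and decrease it again.
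\end{proof}

\begin{proposition}\label{prop:growth}
There are $C$ and $N$ such that $|p^0(x)|\le C(1+|x|)^N$.
\end{proposition}

\begin{proof}
\emph{Step 1: the reciprocal figure.} Consider the dual grid, made of the unit squares centered at the points of $\Z^2$. At the mesh vertex corresponding to such a point, let $t_1,\dots,t_4$ be the edge vectors to the east, north, west and south neighbors, and let $s_1,\dots,s_4$ be their weights.

Define $Y$ at the vertices of the dual grid by requiring that its increments along the east, north, west and south sides of the square, traversed counterclockwise, be $s_1t_1,\dots,s_4t_4$. Adjacent squares prescribe the same increment on their common side, and the four increments add up to zero by \eqref{eq:stress}. So $Y$ exists. Extend it affinely to the two halves of each dual square.

Let $\theta_j\in(0,\pi)$ be the angle from $t_j$ to $t_{j+1}$. The image of the boundary of the dual square has successive sides in the directions $t_1,-t_2,t_3,-t_4$. It therefore turns by $\theta_j-\pi$ at its $j$th corner, and by $-2\pi$ in total. Thus it is a convex quadrilateral, traversed clockwise, with interior angles $\theta_j$ and with sides of comparable lengths.

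The four such quadrilaterals meeting at a dual vertex have there the four angles of one cell. These add up to $2\pi$. Hence $Y$ is injective on every $2\times2$ block of dual squares, and so on every open disk of radius $1/2$. Its complex conjugate $\overline Y$ preserves orientation and has bounded dilatation. It follows that
\[
\overline Y=g\circ\varphi,
\]
where $\varphi$ is a quasiconformal homeomorphism and $g$ is entire with $g'\ne0$ everywhere.

\smallskip
\emph{Step 2: $Y$ rotates slowly.} For $0<\tau<1/4$ put
\[
U(x)=\Phi(x+\tau)-\Phi(x),\qquad W(x)=Y(x+i\tau)-Y(x).
\]
Let $\Gamma$ be the union of the lines $\operatorname{Im}x\in\Z$ and $\operatorname{Re}x\in\Z+\frac12$. It consists of unit segments joining midpoints of horizontal edges of the grid.

On a horizontal segment, centered at a point of $\Z^2$, both $U$ and $W$ are nonzero nonnegative combinations of $t_1$ and $-t_3$. This follows by integrating the horizontal derivative of $\Phi$ and the vertical derivative of $Y$, and using $s_1,s_3>0$. On a vertical segment, which crosses one square of the grid, both are nonzero nonnegative combinations of the lower and upper edge vectors of the corresponding cell, directed eastward. In neither case do the two vectors point in opposite directions.

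So $W/U$ never lies in $(-\infty,0]$ on the connected set $\Gamma$. Continuous arguments of $W$ and $U$ therefore differ by a bounded amount on $\Gamma$. Lemma \ref{lem:rot}, applied to $\Phi$, gives
\begin{equation}\label{eq:argW}
\arg W(x)=O(\log(2+|x|)),\qquad x\in\Gamma .
\end{equation}

\emph{Step 3: $g$ is affine.} The function $g$ is univalent on $\varphi(B(x,1/2))$. By quasisymmetry, the ratio of $|\varphi(x+i\tau)-\varphi(x)|$ to the distance from $\varphi(x)$ to the boundary of this set tends to zero with $\tau$, uniformly in $x$. By Koebe's distortion theorem we can thus fix $\tau$ so that
\[
\overline{W(x)}=g'(\varphi(x))\,\big(\varphi(x+i\tau)-\varphi(x)\big)\,(1+\rho(x)),\qquad|\rho(x)|\le\tfrac12,
\]
for all $x$.

Let $u=\operatorname{Im}\log g'$, which is harmonic in $\C$. By \eqref{eq:argW} and Lemma \ref{lem:rot} for $\varphi$, we have $|u(\varphi(x))|\le C\log(2+|x|)$ on $\Gamma$. The maximum principle, applied on the images of the unit squares bounded by $\Gamma$, extends this bound to all $x$. Since $\varphi^{-1}$ grows polynomially, $u(w)=O(\log(2+|w|))$. By Liouville's theorem $u$ is constant, and so $g$ is affine.

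It follows that $Y$ grows at most polynomially. Each vector $s_jt_j$ is a difference of two values of $Y$, and $|t_j|\ge c$. So the jumps of $p^0$ grow at most polynomially, and hence so does $p^0$.
\end{proof}

\subsection{Cutting off the checkerboard}
Let $B_r$ be the disk of radius $r$ about the origin, and put $\mu(r)=\inf_{a\in\mathbb R}\|p^0-a\|_{L^2(B_r)}$. This is positive for large $r$, and it grows at most polynomially by Proposition \ref{prop:growth}. Hence there is a sequence of radii $r\to\infty$ for which
\begin{equation}\label{eq:double}
\mu(4r)\le C\mu(r).
\end{equation}

\begin{lemma}\label{lem:cutoff}
For every large $r$ satisfying \eqref{eq:double} there is a cellwise constant function $p_r$, supported in $B_{4r}$, such that $p_r-p^0$ is constant on the cells meeting $B_r$ and
\begin{equation}\label{eq:cutoff}
|(p_r,\dive\vv)|\le\frac Cr\,\mu(r)\,\|\nabla\vv\|_{L^2(B_{4r})}
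\end{equation}
for all continuous fields $\vv$ that are piecewise linear on the crossed triangles. The constant does not depend on $r$.
\end{lemma}

\begin{proof}
Choose $\chi,\eta\in C_c^\infty(B_{3r})$ by rescaling fixed functions, with $\chi=1$ on $B_{2r}$ and $\int\eta=1$. Then $|D^j\chi|\le Cr^{-j}$ and $|D^j\eta|\le Cr^{-2-j}$ for $j\le 2$. Subtract a constant from $p^0$ so that $(p^0,\eta)=0$. In this proof all norms are taken over $B_{4r}$. We have $\|p^0\|\le C\mu(4r)\le C\mu(r)$.

Let $p_r$ be the cellwise mean of $\chi p^0$. Since $\|p_r-\chi p^0\|\le Cr^{-1}\|p^0\|$, it suffices to prove \eqref{eq:cutoff} with $\chi p^0$ in place of $p_r$. We may assume that $\vv$ has mean zero on $B_{4r}$, so that $\|\vv\|\le Cr\|\nabla\vv\|$.

Put $\alpha=\int\vv\cdot\nabla\chi$ and $f=\vv\cdot\nabla\chi-\alpha\eta$. Then $f\in H^1_0(B_{3r})$ has mean zero. Also $|\alpha|\le Cr\|\nabla\vv\|$, and therefore $\|\nabla f\|\le Cr^{-1}\|\nabla\vv\|$. Bogovski\u\i's theorem on a disk \cite[Section III.3]{Ga} gives $\ww\in[H^2_0(B_{3r})]^2$ with $\dive\ww=f$ and $|\ww|_{H^2}\le C\|\nabla f\|$. By scaling, this constant is independent of $r$.

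Let $\boldsymbol\xi=\chi\vv-\ww$. Since $(p^0,\eta)=0$,
\[
(\chi p^0,\dive\vv)=(p^0,\dive\boldsymbol\xi).
\]
The nodal interpolant $I\boldsymbol\xi$ on the crossed triangles has compact support, so $(p^0,\dive I\boldsymbol\xi)=0$. The triangles have bounded diameters, and $\vv$ is linear on each. Consequently
\[
|(\chi p^0,\dive\vv)|\le C\|p^0\|\Big(\sum_T|\boldsymbol\xi|_{H^2(T)}^2\Big)^{1/2}\le\frac Cr\|p^0\|\,\|\nabla\vv\| .\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Fix $r$ as in Lemma \ref{lem:cutoff}, and let $\mathcal U$ be the union of the cells that meet $B_{4r}$. For large $n$ these cells have counterparts in the rescaled mesh $\mathcal K_n$, with converging vertices. Transfer $p_r$ to these counterparts and extend it by zero.

On the finite dimensional space of nodal values on $\mathcal U$ modulo constants, $\|\nabla\vv\|_{L^2(\mathcal U)}$ is a norm. This norm and the functional $(p_r,\dive\vv)$ depend continuously on the vertices. So, for large $n$, the transferred pressure satisfies $|p_r|_*\le2C\mu(r)/r$. Its distance in $L^2$ from the constants is at least $\mu(r)/2$.

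Subtracting its mean does not change $|p_r|_*$, and the quotient $|p|_*/\|p\|$ is invariant under rescaling. By Lemma \ref{lem:equiv}, $\beta_h\le C/r$ on $\mathcal K_n$ for all large $n$. Since $r$ can be taken arbitrarily large, $\beta_h\to0$ along this subsequence. Thus (a) implies (c).
\end{proof}

\section{Consequences and relationship to earlier results}\label{sec:conseq}

Call an interior vertex \emph{irregular} if its valence is not four. Cells at irregular vertices and at boundary vertices have infinite defect, so Theorem \ref{thm:suff} contains a criterion that does not involve \eqref{eq:defect}.

\begin{corollary}\label{cor:unstructured}
Let a sequence of meshes without chords, with $h\to0$, satisfy {\rm(A1)}, {\rm(A2)} with $L\to\infty$, and either {\rm(A3)} or {\rm(B1)--(B3)}. Suppose that every vertex is within a fixed number of edges of an irregular vertex or of the boundary. Then both pairs are uniformly inf-sup stable for small $h$.
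\end{corollary}

Whenever stability holds, the standard theory \cite{BBF} gives for the Stokes problem
\[
\|\uu-\uu_h\|_{H^1(\Omega)}+\|p-p_h\|\le Ch\big(\|\uu\|_{H^2(\Omega)}+\|p\|_{H^1(\Omega)}\big),
\]
with no filtering of the pressure. It also gives the corresponding estimate for nearly incompressible elasticity, uniformly in the Lam\'e parameter.

The stable meshes in \cite{St,LR,Zh} are assembled from macroelements on each of which the pressure is controlled. It is also known that vertices of valence three control the adjacent jumps \cite{BL}. Corollary \ref{cor:unstructured} does not require a partition into stable macroelements, and the irregular vertices may form an arbitrarily small fixed fraction of all vertices. The results of \cite{JP,PS} are of a different kind: they give error estimates on refined meshes for which uniform stability fails.

The next corollary makes precise the observation that perturbing a mesh removes the checkerboard.

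\begin{corollary}\label{cor:perturb}
Let a sequence of meshes without chords satisfy the hypotheses of Theorem \ref{main}, and let $\delta>0$ and $R_0\ge10$. One can move a set of interior vertices $y$, any two of which are at least $R_0$ edges apart, by at most $\delta h_y$ each, so that both pairs are uniformly stable for small $h$.
\end{corollary}

\begin{proof}
We may take $\delta$ so small that (A1)--(A3) persist with $\gamma/2$. Choose a maximal set of vertices with mutual distances at least $R_0$, and let $y$ belong to it. If $y$ or one of its neighbors is on the boundary, leave $y$ in place. Otherwise choose a neighbor $z_1$ of $y$ and a cell $K=z_1z_2z_3z_4$ that does not contain $y$. If $D_K=\infty$, again leave $y$ in place.

In the remaining case, $z_1$ has exactly four neighbors $z_2,z_4,y,y'$. The vertex $y$ has the same color as $z_2$ and $z_4$, so it is adjacent to neither. It is not adjacent to $z_3$ either: by (B2) it would then be consecutive to both $z_2$ and $z_4$ around $z_1$. So $y$ enters \eqref{eq:defect} only through the term
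\[
\log\operatorname{area}(y,y',z_4)-\log\operatorname{area}(y,y',z_2).
\]
As functions of $y$, the two logarithms have gradients of size comparable to $h_y^{-1}$, normal to the lines $y'z_4$ and $y'z_2$. By (B1), the angle between these lines is bounded below. The difference therefore has a gradient of size at least $c/h_y$, while its second derivatives are bounded by $C/h_y^2$. For small $\delta$, a suitable displacement of length $\delta h_y$ changes it by at least $c\delta$. Hence $D_K\ge c\delta/2$ either before or after the displacement, and we choose accordingly.

These choices do not interact, because $D_K$ depends only on vertices within four edges of $y$. By maximality, \eqref{eq:crit} holds with $R=R_0+1$ and $\varepsilon=c\delta/2$.
\end{proof}

\section{Strang's dimension for piecewise quadratics}\label{sec:strang}

Let $\widehat S_h^2$ be the space of $C^1$ piecewise quadratics on $\Th$. Let $S_h^2$ be the subspace of functions that vanish on $\partial\Omega$ together with their gradients. Let $N$, $V_0$ and $V_b$ be the numbers of cells, interior vertices and boundary vertices of $\Kh$. Euler's formula gives $N=V_0+V_b/2-1$.

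\subsection{Computing $\dim S_h^2$}
The curl maps $S_h^2$ bijectively onto the divergence free fields in $\V_h$. We have $\dim\V_h=2(V_0+N)$ and $\dim Q_h=3N-1$. So $\beta_h>0$ if and only if
\[
\dim S_h^2=2V_0-N+1=V_0-V_b/2+2 .
\]
In particular, this formula holds on all meshes covered by Theorem \ref{thm:suff}.

\subsection{Computing $\dim\widehat S_h^2$}
For a triangulation with $V_b$ boundary vertices and $\sigma$ singular interior vertices, the dimension predicted by Strang \cite{Str} in degree two is $3+V_b+\sigma$. The formula can fail, but it is valid for generic triangulations \cite{Bi} and for strongly collapsible ones satisfying a noncollinearity condition \cite{RB}. Crossed triangulations are not generic, since $\sigma=N$. The count used in Section \ref{sec:suff} gives a short proof for them.

\begin{theorem}\label{thm:strang}
Let $\Kh$ be any conforming partition of $\Omega$ into strictly convex quadrilaterals in which no interior vertex has three collinear neighbors. Then $\dim\widehat S_h^2=3+V_b+N$.
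\end{theorem}

\begin{proof}
Let $\widehat\V_h$ and $\widehat Q_h$ be defined like $\V_h$ and $Q_h$, but without the boundary condition and the mean value condition. We show that $\dive\widehat\V_h=\widehat Q_h$. Let $p\in\widehat Q_h$ be orthogonal to $\dive\widehat\V_h$. Testing with the hat functions of the crossing points, as in Lemma \ref{lem:equiv}, shows that $p$ is constant on each cell. Extend $p$ by zero and define its jumps on all edges. Then \eqref{eq:mode} holds at every vertex, including those on the boundary.

Suppose that $p\ne0$, and let $G$ be a connected component of the graph formed by the edges with nonzero jump. Every vertex of $G$ has degree $d(z)\ge3$, because two distinct points are affinely independent. Those in the interior of $\Omega$ have $d(z)\ge4$. The vertices of degree three thus lie on $\partial\Omega$, and hence on the unbounded face of $G$. With $P$ and $X$ defined as in Proposition \ref{prop:support}, there are at most $P$ of them, so $\sum(d(z)-4)\ge-P$. But Euler's formula gives $\sum(d(z)-4)=-4-P-X$, a contradiction.

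Hence $p=0$ and the divergence is onto. Its kernel is the curl of $\widehat S_h^2$, and therefore
\[
\dim\widehat S_h^2=1+2(V_0+V_b+N)-3N=3+V_b+N .\qedhere
\]
\end{proof}

\end{document}
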